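\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\seq}{\subseteq}
\newcommand{\cone}{\operatorname{cone}}

\title[Commutative languages and bounded tests]{Context-freeness of commutative languages cannot be tested on bounded languages}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
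We construct a commutative language over four letters which is not context-free, although its intersection with every bounded regular language is context-free. This disproves a conjecture of Fliess, with the smallest possible alphabet.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=\{a_1,\ldots,a_n\}$ be a finite alphabet. A language $L\seq\Sigma^*$ is \emph{commutative} if it is closed under rearranging the letters of a word. It is \emph{bounded} if $L\seq w_1^*\cdots w_k^*$ for some words $w_1,\ldots,w_k$. We prove the following.

\begin{theorem}\label{thm:premain}
There is a commutative language $L$ over a four-letter alphabet such that $L\cap R$ is context-free for every bounded regular language $R$, but $L$ is not context-free.
\end{theorem}

Bounded languages and commutative languages are both described by sets of integer vectors. In the bounded case, Ginsburg and Spanier \cite{GS} determined in 1966 which sets give context-free languages. One would like to reduce the commutative case to their theorem, and this leads to three conditions on a commutative language $L$.
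\begin{enumerate}
\item[(C)] $L$ is context-free.
\item[(B)] $L\cap R$ is context-free for every bounded regular language $R$.
\item[(P)] $L\cap a_{\sigma(1)}^*\cdots a_{\sigma(n)}^*$ is context-free for every permutation $\sigma$.
\end{enumerate}
Clearly (C) implies (B), and (B) implies (P). A conjecture of Fliess asserts that bounded tests suffice (see \cite{BBL}, and \cite{ABBN} for related open problems of the period). We state it with the largest family of tests, which gives the weakest assertion. We also record the stronger assertion proposed in \cite{BBL} as a route to it.

\begin{conjecture}\label{conj}
Let $L$ be a commutative language.
\begin{enumerate}[$(a)$]
\item (Fliess) If $L$ satisfies (B), then it satisfies (C).
\item If $L$ satisfies (P), then it satisfies (C).
\end{enumerate}
\end{conjecture}

Over two letters, every commutative language with a semilinear Parikh image is context-free (Latteux \cite{Lat}; see also Rigo \cite{Rigo}), so both assertions hold. For larger alphabets, the strongest result we know is due to Beauquier, Blattner, and Latteux \cite{BBL}. In 1987 they proved that (P) implies (C) when the Parikh image is a linear set, and they left open the extension to finite unions of linear sets. Condition (P) consists of finitely many instances of the stratifiability problem, whose algorithmic side is studied in \cite{LPS} and, very recently, in \cite{Cad}. We do not use those results.

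Theorem \ref{thm:premain} refutes both parts of Conjecture \ref{conj}. The two hypotheses are also different from each other.

\begin{theorem}\label{thm:perm}
There is a commutative language over a four-letter alphabet which satisfies \textnormal{(P)} but not \textnormal{(B)}.
\end{theorem}

Together with \cite{BBL}, this determines how the three conditions are related over every alphabet.

\begin{corollary}\label{cor:premain}
For commutative languages over $n$ letters, conditions \textnormal{(C)}, \textnormal{(B)}, and \textnormal{(P)} are equivalent if $n\leq 3$. No two of them are equivalent if $n\geq 4$.
\end{corollary}

Our starting point for Theorem \ref{thm:perm} is Conant's proof \cite{Con} that no structure lies strictly between $(\Z,+,0)$ and $(\Z,+,<,0)$. He covers a lattice by finitely many polyhedra and selects one of infinite inradius, at whose scale bounded errors are invisible. He then obtains a contradiction by comparing opposite sides of the bounding hyperplanes. A grammar also supplies finitely many polyhedra, namely the cones spanned by its loops.

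We use this idea in Proposition \ref{prop:one}, where Conant's covering lemma shows that a grammar for a commutative language can enforce only one linear equation along a positive ray. This gives Theorem \ref{thm:perm}. In Lemma \ref{lem:signs}, a convexity argument shows that a cone of loops must choose a side of a certain hyperplane, over each of three regions. The lower bound in Theorem \ref{thm:premain} plays these choices against each other.

The counterexample works as follows. Its one equation is $h=0$, for a linear form $h$ in the letter counts. The language imposes three inequalities when $h=0$, and none when $h$ is nonzero and small. A pushdown automaton can check the inequalities indirectly, by adding to $h$ a small correction that depends on which letters are matched on the stack. On a bounded language the correction can be made so small that it hardly changes the matching. A single grammar, however, must fix the size of the correction in advance. On a suitable word with many alternations, the matching then slips out of phase and cannot recover.

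Our language already fails to be context-free on $\{a,b\}^*\{c,d\}^*$, which suggests a possible repair of the conjecture.

\begin{question}
Let $|\Sigma|\geq 2$ and let $L\seq\Sigma^*$ be commutative. Suppose $L\cap\Sigma_1^*\cdots\Sigma_k^*$ is context-free whenever $\Sigma_1,\ldots,\Sigma_k$ are proper subsets of $\Sigma$. Must $L$ be context-free?
\end{question}

Section \ref{sec:def} defines the counterexample and restates Theorem \ref{thm:premain} as Theorem \ref{thm:main}. Section \ref{sec:three} treats three letters, and Section \ref{sec:poly} proves Theorem \ref{thm:perm}. In Section \ref{sec:bounded} we verify (B) for the counterexample. Section \ref{sec:signs} extracts three signs from a hypothetical grammar, and Section \ref{sec:proof} shows that every choice of these signs is contradictory.

\section{Definitions and restatement of the main result}\label{sec:def}

Let $\N=\{0,1,2,\ldots\}$. We write $e_i$ for the standard basis vectors and $|x|$ for the sum of the absolute values of the coordinates of $x$. Vectors are compared coordinatewise. For finite $P\seq\R^k$, let $\N P$ and $\cone(P)$ be the sets of linear combinations of $P$ with coefficients in $\N$ and in $\R_{\geq0}$, respectively.

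The \textbf{Parikh map} $\psi\colon\Sigma^*\to\N^n$ counts the occurrences of each letter. For $S\seq\R^n$ we set
$$
L(S)=\{w\in\Sigma^*:\psi(w)\in S\}.
$$
These are exactly the commutative languages. If $f$ is a function on $\R^n$, we abbreviate $f(\psi(w))$ to $f(w)$.

\begin{definition}$~$
\begin{enumerate}
\item Two pairs of indices \textbf{cross} if they can be written as $\{i,i'\}$ and $\{j,j'\}$ with $i<j<i'<j'$.
\item A finite set $P\seq\R^k_{\geq0}$ is \textbf{stratified} if each element has at most two nonzero coordinates, and no two of the supports cross.
\item A \textbf{linear set} is a set $y+\N P$, where $y\in\N^k$ and $P\seq\N^k$ is finite. A subset of $\N^k$ is \textbf{stratifiable} if it is a finite union of linear sets $y+\N P$ with $P$ stratified.
\end{enumerate}
\end{definition}

\begin{fact}\label{fact:GS}\textnormal{(Ginsburg and Spanier \cite{GS})}
Let $t_1,\ldots,t_k$ be distinct letters and $Y\seq\N^k$. Then $\{t_1^{y_1}\cdots t_k^{y_k}:y\in Y\}$ is context-free if and only if $Y$ is stratifiable.
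\end{fact}

\begin{lemma}\label{lem:GS}
Fix $S\seq\R^n$ and words $w_1,\ldots,w_k$. Let $\Psi\colon\R^k\to\R^n$ be the linear map with $\Psi e_i=\psi(w_i)$. Then $L(S)\cap w_1^*\cdots w_k^*$ is context-free if and only if $\N^k\cap\Psi^{-1}(S)$ is stratifiable.
\end{lemma}
\begin{proof}
Let $M=\{t_1^{y_1}\cdots t_k^{y_k}:y\in\N^k,\ \Psi y\in S\}$, and consider the homomorphism $t_i\mapsto w_i$. The image of $M$ is $L(S)\cap w_1^*\cdots w_k^*$. The preimage of this language, intersected with $t_1^*\cdots t_k^*$, is $M$. So one is context-free exactly when the other is, and Fact \ref{fact:GS} applies.
\end{proof}

\begin{definition}\label{def:S}
Index the coordinates of $\R^4$ by the letters $a,b,c,d$. Let $h,g_0,g_1,g_2$ be the linear forms with the following coefficients.
$$
\begin{array}{c|rrrr}
 & a & b & c & d\\ \hline
h & -1 & -1 & 1 & 1\\
g_0 & -7 & -7 & 8 & -8\\
g_1 & -15 & 7 & -10 & 0\\
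g_2 & 7 & -15 & -10 & 0
\end{array}
$$
Set $S_*=S_0\cup S_1$ and $L_*=L(S_*)$, where
\begin{align*}
S_0&=\{x\in\R^4_{\geq0}:h(x)=0\text{ and }g_0(x),g_1(x),g_2(x)\leq0\},\\
S_1&=\{x\in\R^4_{\geq0}:0<|h(x)|\leq|x|/100\}.
\end{align*}
\end{definition}

Theorem \ref{thm:premain} follows from the next statement.

\begin{theorem}\label{thm:main}$~$
\begin{enumerate}[$(a)$]
\item $L_*\cap R$ is context-free for every bounded regular language $R$.
\item There is no context-free language $L'$ with $L_*\cap\{a,b\}^*\{c,d\}^*\seq L'\seq L_*$.
\end{enumerate}
\end{theorem}

\section{The three-letter case}\label{sec:three}

The first half of Corollary \ref{cor:premain} is a direct consequence of earlier work, and we include it only to show that four letters are needed.

\begin{fact}\label{fact:BBL}\textnormal{(Beauquier, Blattner, and Latteux \cite{BBL})}
If $S\seq\N^n$ is a linear set and $L(S)$ satisfies \textnormal{(P)}, then $L(S)$ is context-free.
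\end{fact}

\begin{corollary}\label{cor:three}
Over at most three letters, \textnormal{(P)} implies \textnormal{(C)}.
\end{corollary}
\begin{proof}
Suppose $S\seq\N^n$, $n\leq3$, and $L(S)$ satisfies (P). By Fact \ref{fact:GS}, $S$ is a finite union of linear sets $S^i=y^i+\N P_i$ with $P_i$ stratified. A crossing requires four indices, so $P_i$ stays stratified when the coordinates are permuted. Thus each $L(S^i)$ satisfies (P), and is context-free by Fact \ref{fact:BBL}.
\end{proof}

\section{Large polyhedra and linear equations}\label{sec:poly}

A polyhedron has \textbf{infinite inradius} if it contains balls of arbitrarily large radius. Conant derives the following from a covering theorem of Kadets \cite{Kad}.

\begin{fact}\label{fact:con}\textnormal{(Conant \cite[Lemma 5.6]{Con})}
Let $Q,Q_1,\ldots,Q_r$ be polyhedra in $\R^m$ such that $Q\cap\Z^m\seq Q_1\cup\ldots\cup Q_r$. If $Q$ has infinite inradius, then so does some $Q_i$.
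\end{fact}

By choosing a lattice basis, we may apply this inside any rational subspace.

\begin{proposition}\label{prop:one}
Let $n\geq2$, and let $f\in\N^n$ have positive coordinates. Suppose $S\seq\R^n$ contains $0$ and is closed under positive scalar multiples and under translation by $\R f$. If $L(S)\cap(a_1^*\cdots a_n^*)^2$ is context-free, then $S$ contains all rational points of some rational hyperplane through $0$ and $f$.
\end{proposition}
\begin{proof}
Define $\Psi\colon\R^{2n}\to\R^n$ by $\Psi e_i=\Psi e_{n+i}=e_i$. By Lemma \ref{lem:GS}, the set $Y=\N^{2n}\cap\Psi^{-1}(S)$ is a finite union of linear sets $y^0+\N P$ with $P$ stratified. Let $F=\Psi^{-1}(\R f)$. Then $F\cap\N^{2n}\seq Y$. The cone $F\cap\R^{2n}_{\geq0}$ has infinite inradius in $F$, since it contains the positive vector $(f,f)$. Apply Fact \ref{fact:con} to those linear sets which meet $F$. We obtain one of them, $y^0+\N P$, such that $(y^0+\cone(P))\cap F$ has infinite inradius in $F$. Fix $y^1\in(y^0+\N P)\cap F$.

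Write $\cone(P)$ as the solution set of finitely many linear inequalities $\lambda_i\geq0$. Let $y^2$ be the rational center of a ball of $F$ inside $y^0+\cone(P)$, and set $q=y^2-y^1\in F$. If the ball is large enough, then $\lambda_i(q)>0$ for every $\lambda_i$ which does not vanish on $F$. So, for any $u\in F$ and all small $\epsilon>0$, both $q+\epsilon u$ and $q-\epsilon u$ lie in $\cone(P)$.

Let $P'$ consist of those $p\in P$ which have a positive coefficient in some nonnegative representation of $q$, and let $V$ be the span of $P'$. Averaging representations of $q+\epsilon u$ and $q-\epsilon u$ shows that both involve only $P'$. Hence $F\seq V$. Moreover, $q$ is a combination of all of $P'$ with positive rational coefficients. So, if $u\in V$ is rational, there are positive integers $m,t$ with $m(u+tq)\in\N P$. Then $y^1+m(u+tq)\in Y$. Since $\Psi y^1$ and $\Psi q$ lie in $\R f$, we get $\Psi u\in S$.

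It remains to show that $V$ has codimension at most $1$. Consider the graph on $\{1,\ldots,2n\}$ whose edges are the two-element supports in $P'$. If a linear form vanishes on $V$, then so does its restriction to any component, and this restriction is determined by any one of its coefficients. So, if the codimension is at least $2$, two nonzero forms vanishing on $V$ are supported on different components. Both vanish on every $e_i-e_{n+i}\in F$. The two components therefore contain pairs $\{i,n+i\}$ and $\{j,n+j\}$, with $i\neq j$. These pairs cross. Placing the vertices in order on a circle, we see that a path from $i$ to $n+i$ and a disjoint path from $j$ to $n+j$ must contain crossing edges. This contradicts that $P$ is stratified.

Thus $\Psi(V)$ is a rational subspace of codimension at most $1$ which contains $f$, and all its rational points lie in $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
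Let $\phi(x)=x_a+x_b+x_c-3x_d$ and $f=(1,1,1,1)$, and set
$$
S=\{x\in\R^4:\phi(x)\neq0\}\cup\R f.
$$
Let $p,q,r,t$ be any ordering of the four letters. If $x_p=x_q$ and $x_r=x_t$, then $\phi(x)=\pm2(x_p-x_r)$, and so $x\in S$. Therefore
$$
L(S)\cap p^*q^*r^*t^*=\{w\in p^*q^*r^*t^*:\phi(w)\neq0\}\cup\{p^iq^ir^jt^j:i,j\in\N\}.
$$
The first language on the right is recognized with one counter, and the second is context-free. So (P) holds.

Any rational hyperplane through $0$ meets $\ker\phi$ in dimension at least $2$, and hence has a rational point outside $S$. By Proposition \ref{prop:one}, (B) fails.
\end{proof}

\section{Cancellation in bounded languages}\label{sec:bounded}

In this section we prove Theorem \ref{thm:main}$(a)$. Fix nonempty words $w_1,\ldots,w_k$ over $\{a,b,c,d\}$. Let $v_i=\psi(w_i)$, and define $\Psi\colon\R^k\to\R^4$ by $\Psi e_i=v_i$. We will cover the part of $\N^k$ lying over $S_0$ by stratifiable sets lying over $S_*$.

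\subsection{Plans and thin cones}

\begin{definition}
Let $K\seq\R^4$ be a cone and $y\in\R^k_{\geq0}$. A \textbf{$K$-plan} for $y$ is a stratified set $P\seq\R^k_{\geq0}$ such that $y\in\cone(P)$ and $\Psi(P)\seq K$.
\end{definition}

\begin{lemma}\label{lem:plans}
If $K$ is a closed rational polyhedral cone, then the set of $y\in\N^k$ having a $K$-plan is a stratifiable subset of $\Psi^{-1}(K)$.
\end{lemma}
\begin{proof}
For each $J\seq\{1,\ldots,k\}$ with $|J|\leq2$, choose a finite set $P_J\seq\N^k$ generating the cone of nonnegative vectors in $\Psi^{-1}(K)$ supported in $J$. Given a family of such sets $J$, no two of which cross, let $P$ be the union of the corresponding $P_J$. There are finitely many such $P$, each is stratified, and the vectors with a $K$-plan form the union of the cones $\cone(P)\seq\Psi^{-1}(K)$. Finally, $\N^k\cap\cone(P)$ is the union of the sets $y+\N P$, as $y$ ranges over the integer points of the bounded set $\sum_{p\in P}[0,1]p$.
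\end{proof}

For $\ell\in\{0,1,2\}$ and rational $0<\delta\leq1/1500$, define
\begin{align*}
\gamma_\ell(x)&=\min_{m\neq\ell}\big(-g_\ell(x)-g_m(x)\big),\\
K_\ell(\delta)&=\{x\in\R^4_{\geq0}:-\delta\gamma_\ell(x)\leq h(x)+\delta g_\ell(x)\leq0\}.
\end{align*}

\begin{lemma}\label{lem:numbers}$~$
\begin{enumerate}[$(a)$]
\item $K_\ell(\delta)$ is a closed rational polyhedral cone contained in $S_*$.
\item On $\R^4_{\geq0}$, the function $\gamma_\ell$ is nonnegative, positively homogeneous, superadditive, and nondecreasing.
\item If $x\geq0$ and $h(x)=0$, then $\sum_{\ell=0}^2\big(g_\ell(x)+\gamma_\ell(x)\big)\geq|x|/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. The cone is defined by $x\geq0$ and by $\delta g_m(x)\leq h(x)\leq-\delta g_\ell(x)$ for both $m\neq\ell$. These conditions give $|h(x)|\leq15\delta|x|\leq|x|/100$. When $h(x)=0$, they give $g_0(x),g_1(x),g_2(x)\leq0$.

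Part $(b)$. By Definition \ref{def:S}, the sum of any two distinct forms among $g_0,g_1,g_2$ has nonpositive coefficients. So $\gamma_\ell$ is a minimum of linear forms with nonnegative coefficients.

Part $(c)$. We have $g_\ell+\gamma_\ell=-\max_{m\neq\ell}g_m$. So the sum equals $-(2\alpha+\beta)$, where $\alpha$ is the largest of $g_0(x),g_1(x),g_2(x)$ and $\beta$ is the middle one. On the words $ac$, $bc$, $ad$, $bd$, the triple $(g_0,g_1,g_2)$ takes the values
$$
(1,-25,-3),\qquad(1,-3,-25),\qquad(-15,-15,7),\qquad(-15,7,-15).
$$
In each case the sum is $1$. Any $x\geq0$ with $h(x)=0$ is a nonnegative combination of the Parikh vectors of these four words, with coefficients adding up to $|x|/2$. Now use superadditivity.
\end{proof}

\subsection{Cancelling masses}

We need a continuous version of the usual stack matching, in which the rate of exchange may depend on the pair being matched.

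The input consists of \textbf{masses} $\mu_1,\ldots,\mu_k\in\R$ and \textbf{rates} $\rho_{ij}\geq1$, for $i\neq j$. Go through the ordered pairs $(i,j)$ in a fixed order in which $|i-j|$ is nondecreasing. At the pair $(i,j)$, use the current masses to set
$$
\xi_{ij}=\min\big\{\max(\mu_i,0),\ \max(-\mu_j,0)/\rho_{ij}\big\}.
$$
Then subtract $\xi_{ij}$ from $\mu_i$ and add $\rho_{ij}\xi_{ij}$ to $\mu_j$. The \textbf{remainder} is the sum of the final masses. In terms of the initial masses, it equals
\begin{equation}\label{eq:rem}
\sum_i\mu_i+\sum_{i\neq j}(\rho_{ij}-1)\xi_{ij}.
\end{equation}

\begin{lemma}\label{lem:cancel}$~$
\begin{enumerate}[$(a)$]
\item If the remainder is $0$, then every final mass is $0$.
\item No two pairs $\{i,j\}$ with $\xi_{ij}>0$ cross.
\item Each $\xi_{ij}$ is a Lipschitz function of the input, on any bounded set of inputs.
\end{enumerate}
\end{lemma}
\begin{proof}
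Each step moves masses toward $0$, and never past $0$. Once $(i,j)$ has been processed, we never again have $\mu_i>0>\mu_j$. So no two final masses have opposite signs, which gives $(a)$.

Suppose $\xi_{ij}>0$, and let $m$ lie strictly between $i$ and $j$. When $(i,j)$ is reached we have $\mu_i>0>\mu_j$, and both $(i,m)$ and $(m,j)$ have been processed. Hence $\mu_m=0$ from then on. A later pair crossing $\{i,j\}$ has such an $m$ as an endpoint, and so cancels nothing. This gives $(b)$.

For $(c)$, the procedure is a composition of finitely many maps, each of which is Lipschitz on bounded sets.
\end{proof}

\subsection{Tilting the hyperplane}

\begin{proposition}\label{prop:tilt}
There is a rational $0<\delta\leq1/1500$, depending only on $v_1,\ldots,v_k$, such that every $y\in\R^k_{\geq0}$ with $\Psi y\in S_0$ has a $K_\ell(\delta)$-plan for some $\ell\in\{0,1,2\}$.
\end{proposition}
\begin{proof}
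By scaling, we may assume $|y|=1$. Let $x=\Psi y$, so that $|x|\geq1$. The constants implicit in $O(\delta)$ below depend only on $v_1,\ldots,v_k$. Set
$$
Z=\{i:h(v_i)=0\},\qquad E=\{(i,j):h(v_i)>0>h(v_j)\},
$$
and, for $(i,j)\in E$, let $z_{ij}=v_i/h(v_i)+v_j/|h(v_j)|$. Note that $h(z_{ij})=0$.

First run the procedure with masses $y_ih(v_i)$ and all rates equal to $1$. Call the resulting amounts $\xi^0_{ij}$. They vanish outside $E$. The remainder is $h(x)=0$, so Lemma \ref{lem:cancel}$(a)$ gives
$$
x=\sum_{i\in Z}y_iv_i+\sum_{(i,j)\in E}\xi^0_{ij}z_{ij}.
$$
Apply Lemma \ref{lem:numbers}$(c)$ to each term and add the results. Since the $g_\ell$ are linear, we find some $\ell$ such that
\begin{equation}\label{eq:gain}
g_\ell(x)+\sum_{i\in Z}y_i\gamma_\ell(v_i)+\sum_{(i,j)\in E}\xi^0_{ij}\gamma_\ell(z_{ij})\geq\frac16.
\end{equation}

Fix this $\ell$, and write $\gamma=\gamma_\ell$ and $f=h+\delta g_\ell$. Take $\delta$ small enough that $f(v_i)$ has the sign of $h(v_i)$ for all $i\notin Z$. For $(i,j)\in E$, let
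$$
z'_{ij}=v_i/f(v_i)+v_j/|f(v_j)|=z_{ij}+O(\delta).
$$
Given $\lambda\in[0,1]$, run the procedure again with masses $y_i\sigma_i$ and rates $\rho_{ij}$, where
$$
\sigma_i=\begin{cases}f(v_i)+\lambda\delta\gamma(v_i)&\text{if $i\in Z$,}\\ f(v_i)&\text{otherwise,}\end{cases}
\qquad
\rho_{ij}=\begin{cases}1+\lambda\delta\gamma(z'_{ij})&\text{if $(i,j)\in E$,}\\ 1&\text{otherwise.}\end{cases}
$$
This input is within $O(\delta)$ of the first one. By Lemma \ref{lem:cancel}$(c)$, the resulting amounts $\xi_{ij}(\lambda)$ are continuous in $\lambda$ and equal $\xi^0_{ij}+O(\delta)$. Since $f(x)=\delta g_\ell(x)$, formula \eqref{eq:rem} shows that the remainder is
$$
r(\lambda)=\delta g_\ell(x)+\lambda\delta\bigg(\sum_{i\in Z}y_i\gamma(v_i)+\sum_{(i,j)\in E}\xi_{ij}(\lambda)\gamma(z'_{ij})\bigg).
$$
We have $r(0)\leq0$ because $x\in S_0$. By \eqref{eq:gain}, $r(1)\geq\delta\big(\tfrac16-O(\delta)\big)$. This is positive once $\delta$ is small enough, independently of $y$ and $\ell$. So we may fix $\lambda$ with $r(\lambda)=0$.

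If $\xi_{ij}(\lambda)>0$, then $\sigma_i>0>\sigma_j$. Define
$$
P=\{e_i:\sigma_i=0\}\cup\big\{e_i/\sigma_i+\rho_{ij}e_j/|\sigma_j|:\xi_{ij}(\lambda)>0\big\}.
$$
By Lemma \ref{lem:cancel}, $P$ is stratified and $y\in\cone(P)$. It remains to check that $-\delta\gamma(q)\leq f(q)\leq0$ whenever $q=\Psi p$ with $p\in P$.

Suppose $p$ comes from a pair $(i,j)\in E$. Then $f(q)=1-\rho_{ij}=-\lambda\delta\gamma(z'_{ij})$. Since $q\geq z'_{ij}$, we have $0\leq\gamma(z'_{ij})\leq\gamma(q)$, as required.

In all other cases $\sum_ip_i\sigma_i=0$, and so $f(q)=-\lambda\delta\sum_{i\in Z}p_i\gamma(v_i)$. The last sum lies between $0$ and $\gamma(q)$, by Lemma \ref{lem:numbers}$(b)$. Thus $P$ is a $K_\ell(\delta)$-plan for $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(a)$]
We first note that $L(S_1)$ is context-free. An automaton with one integer counter reads $w$ and adds either $100h(t)$ or $100h(t)-1$ for each letter $t$. It must take the second option at least once, and it accepts if the total is $0$. It accepts exactly when $0<100h(w)\leq|w|$. The same construction applies to $-h$.

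By Lemma \ref{lem:GS}, $\N^k\cap\Psi^{-1}(S_1)$ is stratifiable. Let $\delta$ be as in Proposition \ref{prop:tilt}, and let $Y_\ell$ be the set of $y\in\N^k$ having a $K_\ell(\delta)$-plan. By that proposition and Lemma \ref{lem:numbers}$(a)$,
$$
\N^k\cap\Psi^{-1}(S_*)=\big(\N^k\cap\Psi^{-1}(S_1)\big)\cup Y_0\cup Y_1\cup Y_2.
$$
This set is stratifiable by Lemma \ref{lem:plans}, so $L_*\cap w_1^*\cdots w_k^*$ is context-free. Hence so is its intersection with any regular $R\seq w_1^*\cdots w_k^*$.
\end{proof}

\section{From grammars to signs}\label{sec:signs}

In this section and the next we assume, toward a contradiction, that $L'$ is a context-free language with $L_*\cap\{a,b\}^*\{c,d\}^*\seq L'\seq L_*$. A \textbf{shuffle} of two words is an interleaving which preserves the order of letters in each. We write $\tilde v$ for the reversal of a word $v$.

\begin{lemma}\label{lem:nfa}
There is a nondeterministic finite automaton $\cA$, each of whose transitions reads one letter, with the following properties.
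\begin{enumerate}[$(i)$]
\item Every word accepted by $\cA$ is in $L_*$.
\item If $u\in\{a,b\}^+$, $v\in\{c,d\}^+$, and $uv\in L_*$, then $\cA$ accepts some shuffle of $u$ and $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a grammar in Chomsky normal form, without useless symbols, for the nonempty words of $L'$. Each nonterminal generates only finitely many words in $\{a,b\}^+\cup\{c,d\}^+$. Otherwise, placing such words in a fixed context would give words $w\in L_*$ with $|h(w)|/|w|$ arbitrarily close to $1$.

The states of $\cA$ are the nonterminals and one final state, and the initial state is the start symbol. There are three kinds of transitions.
\begin{enumerate}
\item For each rule $X\to YZ$ and each $u'\in\{a,b\}^+$ generated by $Y$, there is a transition from $X$ to $Z$ reading $u'$.
\item For each rule $X\to YZ$ and each $v'\in\{c,d\}^+$ generated by $Z$, there is a transition from $X$ to $Y$ reading the reversal of $v'$.
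\item For each rule $X\to t$, there is a transition from $X$ to the final state reading the letter $t$.
\end{enumerate}
There are finitely many transitions. A path from $X$ to the final state reads a rearrangement of a word generated by $X$. Since $L_*$ is commutative, this gives $(i)$.

Suppose $X$ generates $u\tilde v$, where $u\in\{a,b\}^*$ and $v\in\{c,d\}^*$. If the derivation begins with $X\to YZ$, then either $Y$ generates a prefix of $u$ or $Z$ generates a suffix of $\tilde v$. By induction on length, some path from $X$ to the final state reads a shuffle of $u$ and $v$. In the situation of $(ii)$ we have $u\tilde v\in L'$, so $(ii)$ follows. Finally, subdivide the transitions so that each reads one letter.
\end{proof}

In the next lemma we split runs into simple cycles, as in the standard proofs of Parikh's theorem \cite{Par}. Up to a bounded error, every factor of a run then lies in a single cone. Over the region $g_\ell>0$, this cone cannot reach both sides of the hyperplane $h=0$.

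\begin{lemma}\label{lem:signs}
There are an integer $\Lambda\geq1$ and a real $0<\eta\leq1$ with the following property. For every word $w$ accepted by $\cA$ with $h(w)=0$, there are signs $s_0,s_1,s_2\in\{1,-1\}$ such that, for all factors $z$ of $w$ and all $\ell$:
\begin{enumerate}[$(i)$]
\item if $|z|\geq\Lambda$, then $|h(z)|\leq|z|/99$;
\item if $g_\ell(z)\geq\Lambda$, then $s_\ell h(z)\geq\eta g_\ell(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an accepting run on $w$. Let $P$ be the set of Parikh vectors of those simple cycles of $\cA$ which pass through a state of this run, and let $K=\cone(P)$. There are only finitely many possibilities for $P$, so it suffices to find $\Lambda$ and $\eta$ depending on $P$.

Inserting cycles into the run shows that $\psi(w)+\N P\seq S_*$. Given $p\in\N P$, consider $\psi(w)+tp$ as $t\to\infty$. We see that $|h(p)|\leq|p|/100$. If $h(p)=0$, then all these points are in $S_0$, and so $g_\ell(p)\leq0$ for each $\ell$. The cone $K\cap\ker h$ is rational, and is therefore generated by elements of $\N P$. Hence $g_\ell\leq0$ on $K\cap\ker h$.

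So $h$ has no zero on the convex set $K\cap\{g_\ell>0\}$, and has a constant sign $s_\ell$ there. If this set is empty, choose $s_\ell$ arbitrarily. If it is nonempty, its closure is the finitely generated cone $K\cap\{g_\ell\geq0\}$. Then $s_\ell h$ is nonnegative on each generator, and positive on each generator with $g_\ell>0$. In either case there is $0<\eta\leq1$ such that, for all $\ell$,
$$
s_\ell h(p)\geq2\eta g_\ell(p)\quad\text{whenever $p\in K$ and $g_\ell(p)>0$.}
$$

Let $C$ be the number of states of $\cA$, and let $z$ be a factor of $w$. Repeatedly removing simple cycles from the corresponding part of the run gives $\psi(z)=p+e$, with $p\in\N P$, $e\geq0$, and $|e|<C$. Therefore $|h(z)|\leq|z|/100+C$. If $g_\ell(z)>15C$, then $g_\ell(p)>0$, and
$$
s_\ell h(z)\geq2\eta\big(g_\ell(z)-15C\big)-C.
$$
Both conclusions follow once $\Lambda\geq9900C+C/\eta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

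We now finish the proof of Theorem \ref{thm:main}$(b)$. Fix $\cA$, $\Lambda$, and $\eta$ as above. From here on, all lengths, all exponents on single letters, and all values of $h$ and $g_\ell$ are measured in units of $\Lambda$. For example, $a^3$ stands for $3\Lambda$ copies of $a$, and $g_2(a^3)=21$.

Choose integers $T\geq9/\eta$ and $N>T+T/\eta$, and set
$$
u=a^T(a^3b^3)^N,\qquad v=c^T(c^2d^4)^N.
$$
Then $h(uv)=0$, and $(g_0,g_1,g_2)$ takes the value
$$
(T-58N,\ -25T-44N,\ -3T-44N)
$$
on $uv$. So $uv\in L_*$, and $\cA$ accepts a shuffle $w$ of $u$ and $v$. Let $s_0,s_1,s_2$ be the signs given by Lemma \ref{lem:signs} for $w$.

A factor $z$ of $w$ is a shuffle of a factor of $u$ and a factor of $v$. Call their lengths the \textbf{$u$-length} and the \textbf{$v$-length} of $z$. Thus $h(z)$ is the $v$-length minus the $u$-length. Lemma \ref{lem:signs} gives two rules.
\begin{enumerate}
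\item[$(\dagger)$] If $z$ has length at least $1$, then its $u$-length and $v$-length differ by at most $\frac1{49}$ of the smaller one.
\item[$(\dagger\dagger)$] If $g_\ell(z)\geq1$, then $s_\ell h(z)\geq\eta g_\ell(z)$.
\end{enumerate}

\begin{Claim}\label{claim:drift}
$s_1\neq s_2$.
\end{Claim}
\begin{proof}
Suppose $s_1=s_2=s$. Let $w'$ be the shortest prefix of $w$ with $u$-length $7T$. By $(\dagger)$, we have $|h(w')|\leq T/7$, and the $v$-length of $w'$ exceeds $T$. Cut the rest of $w$ into $2(N-T)$ factors, in each of which the letters from $u$ form one block $a^3$ or $b^3$.

By $(\dagger)$, the letters from $v$ in such a factor $z$ form a factor of $(c^2d^4)^N$ of length less than $6$. So they include at most $2$ units of $c$. If $z$ contains $a^3$, then $g_2(z)\geq21-20=1$. If $z$ contains $b^3$, then likewise $g_1(z)\geq1$. In both cases $sh(z)\geq\eta$, by $(\dagger\dagger)$. Therefore
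$$
sh(w)\geq2(N-T)\eta-T/7>0,
$$
which contradicts $h(w)=0$.
\end{proof}

Let $s=s_0$. By Claim \ref{claim:drift}, there is $\ell\in\{1,2\}$ with $s_\ell=s$. For $0\leq j<N$, let $w^{(j)}$ be the shortest prefix of $w$ with $v$-length $T+6j$, and let $w^{(N)}=w$. Set $D_j=h(w^{(j)})$. For $j<N$, write
$$
w^{(j+1)}=w^{(j)}z_jz'_j,
$$
where the letters from $v$ form $c^2$ in $z_j$ and form $d^4$ in $z'_j$. By $(\dagger)$, the $u$-length of $z_j$ is within $\frac2{49}$ of $2$, and that of $z'_j$ is within $\frac4{49}$ of $4$. In particular,
\begin{equation}\label{eq:step}
|D_{j+1}-D_j|\leq\tfrac6{49}<\tfrac18.
\end{equation}

The prefix $w^{(0)}$ contains $T$ units of $c$, no $d$, and at most $\frac{50}{49}T$ units from $u$. So $g_0(w^{(0)})\geq8T-7\cdot\frac{50}{49}T=\frac67T\geq1$. By $(\dagger\dagger)$ and the choice of $T$,
\begin{equation}\label{eq:ends}
sD_0>7,\qquad\text{while}\qquad sD_N=0.
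\end{equation}
The next claim gives an interval which the sequence $sD_j$ cannot cross downward. This is a discrete form of the familiar phase locking of circle maps.

\begin{Claim}\label{claim:barrier}
There is a closed interval $I\seq(0,6)$ of length $\frac12$ such that, if $0<j<N$ and $sD_j\in I$, then $sD_{j+1}>sD_j$.
\end{Claim}
\begin{proof}
Let $\theta=0$ if $\ell=1$, and let $\theta=3$ if $\ell=2$. Set $\Theta=[\theta+\frac14,\theta+\frac34]$. Let $I=\Theta$ if $s=-1$, and let $I=6-\Theta$ if $s=1$. Suppose $0<j<N$ and $sD_j\in I$. The $u$-length of $w^{(j)}$ is $T+6j-D_j$. This equals $T+6j'+t$ for some $t\in\Theta$, where $j'=j$ if $s=-1$ and $j'=j-1$ if $s=1$.

Measure positions in $u$ from $T+6j'+\theta$. The factor of $u$ which occurs in $z'_j$ begins no later than $\frac34+2+\frac2{49}<3$, and ends no earlier than $\frac14+6-\frac6{49}>6$. So it contains the block between positions $3$ and $6$. This block is $b^3$ if $\ell=1$ and $a^3$ if $\ell=2$, and in either case it contributes $21$ to $g_\ell$. The letter $d$ contributes nothing to $g_\ell$, and $z'_j$ has at most $1+\frac4{49}$ further units from $u$. Hence
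$$
g_\ell(z'_j)\geq21-15\big(1+\tfrac4{49}\big)>1.
$$
We also have
$$
g_0(z_j)\geq16-7\big(2+\tfrac2{49}\big)>1.
$$
Since $s_0=s_\ell=s$, rule $(\dagger\dagger)$ gives $sh(z_j)>0$ and $sh(z'_j)>0$. Thus $sD_{j+1}>sD_j$.
\end{proof}

By \eqref{eq:ends}, there is a largest $j$ with $sD_j\geq\min I$, and $j<N$. Then $sD_{j+1}<\min I$. By \eqref{eq:step}, $sD_j<\min I+\frac18$, so $sD_j\in I$. In particular $j>0$, since $sD_0>7$. Claim \ref{claim:barrier} now gives $sD_{j+1}>sD_j\geq\min I$, a contradiction. So $L'$ does not exist, and Theorems \ref{thm:main} and \ref{thm:premain} are proved.

Finally, the languages in Theorems \ref{thm:premain} and \ref{thm:perm} keep their properties when regarded over a larger alphabet. Together with Corollary \ref{cor:three}, this proves Corollary \ref{cor:premain}.

\begin{thebibliography}{99}

\bibitem{ABBN}
J.-M. Autebert, J. Beauquier, L. Boasson, and M. Nivat, \emph{Quelques probl\`emes ouverts en th\'eorie des langages alg\'ebriques}, RAIRO Inform. Th\'eor. \textbf{13} (1979), 363--378.

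\bibitem{BBL}
J. Beauquier, M. Blattner, and M. Latteux, \emph{On commutative context-free languages}, J. Comput. System Sci. \textbf{35} (1987), 311--320.

\bibitem{Cad}
M. Cadilhac, \emph{Rational polynomial solvability reduces to stratifiability of semilinear sets}, arXiv:2610.27482 (2026).

\bibitem{Con}
G. Conant, \emph{There are no intermediate structures between the group of integers and Presburger arithmetic}, J. Symb. Log. \textbf{83} (2018), 187--207.

\bibitem{GS}
S. Ginsburg and E. H. Spanier, \emph{Semigroups, Presburger formulas, and languages}, Pacific J. Math. \textbf{16} (1966), 285--296.

\bibitem{Kad}
V. Kadets, \emph{Coverings by convex bodies and inscribed balls}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1491--1495.

\bibitem{Lat}
M. Latteux, \emph{C\^ones rationnels commutatifs}, J. Comput. System Sci. \textbf{18} (1979), 307--333.

\bibitem{LPS}
J. Leroux, V. Penelle, and G. Sutre, \emph{The context-freeness problem is coNP-complete for flat counter systems}, Automated Technology for Verification and Analysis (ATVA 2014), Springer, 2014.

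\bibitem{Par}
R. J. Parikh, \emph{On context-free languages}, J. ACM \textbf{13} (1966), 570--581.

\bibitem{Rigo}
M. Rigo, \emph{The commutative closure of a binary slip-language is context-free: a new proof}, Discrete Appl. Math. \textbf{131} (2003), 665--672.

\end{thebibliography}

\end{document}
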